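# How Many Permuted Objects Does Quantum Dynamics Require?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Kornyak's finite version of quantum mechanics, unitary evolutions are replaced by permutations of $N$ objects. The replacement is exact when the evolutions form a finite group. We determine its cost for general evolutions in dimension $K\ge3$. To reproduce every sequence of at most $T$ gates and inverse gates from a universal set with error $\delta$, it is necessary and sufficient, up to logarithmic factors, to take
$$N=(T/\delta^2)^K\min(1,\delta\sqrt T).$$
At fixed accuracy this is $T^K$, whereas the classical discretization of measure-preserving maps gives $T^{2K-1}$. The exponent remains $K$ if only Born probabilities are to be reproduced. It is attained with states that are projections of vectors of natural numbers.

## 1 Introduction

Kornyak [1] proposed that any quantum dynamics can be reduced to permutations, with states obtained by projecting vectors of natural numbers onto an invariant subspace. For a finite group of evolutions the reduction to permutations is a theorem of representation theory. For the full unitary group, the argument in [1] passes to a finitely generated dense subgroup and uses its residual finiteness. This produces finite groups in which prescribed evolutions remain distinct. It controls neither the Born probabilities nor the number of permuted objects.

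The programme was continued in [2, 3]. Banks [4] asked for the smallest finite groups that approximate arbitrary unitary evolution. He argued on physical grounds that permutations of $N$ objects are adequate for known models at times much shorter than $N$.

Two rigorous results bear on the question.

- Lubotzky and Shalom [5] proved that unitary representations of a free group can be approximated by representations with finite image. See [6] for recent work on this property. Hence permutation approximations exist for any finite time.
- The method of Lax [7] gives a rate. One cuts the unit sphere of $\mathbb C^K$ into $N$ small cells of equal volume and uses Hall's marriage theorem to replace each gate by a permutation of the cells. Each step makes an error $O(N^{-1/(2K-1)})$, so $N=O((T/\delta)^{2K-1})$ suffices.

We know of no earlier improvement of the exponent $2K-1$ of $T$.

It is a familiar idea that unbiased rounding errors add up like $\sqrt T$. Statistics of such errors for generic sequences of linear maps are studied in [8, Ch. 9]. Here, however, each gate must be rounded once, to a bijection, and the result must serve every sequence of gates. A trajectory may enter a short cycle and repeat the same error. We show that such cycles cannot be avoided, and we find their cost.

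Section 2 states the results. Sections 3 and 4 prove the upper and lower bounds, and Section 5 treats Born probabilities. An estimate for random permutations is proved in Appendix A. We first fix the basic notions.

**Gates and words.** Let $S\subset\mathsf U(K)$ be a set of gates, finite or infinite. Let $F$ be the free group on $S$. A word $w\in F$ has a reduced length $|w|$ and defines a unitary matrix $U(w)$. We call $S$ *universal* if some finite subset generates a group whose closure contains $\mathsf{SU}(K)$. The choice $S=\mathsf U(K)$ describes arbitrary time-dependent evolution.

**Notation.** Groups act on the left. We put $D=2K-1$, the dimension of the unit sphere of $\mathbb C^K$. The Born probability is
$$\mathbf P(\phi,\psi)=\frac{|\langle\phi,\psi\rangle|^2}{|\phi|^2|\psi|^2}.$$
The letter $C$ denotes constants that may change from line to line. They depend only on $K$, except in the lower bounds, where they may depend on $S$.

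## 2 Permutation Models of Quantum Evolution

**Definition 1** (model). A *$(T,\delta)$-model of degree $N$* consists of an action of $F$ on an $N$-element set $\Omega$, with permutation matrices $P(w)$, and a linear isometry $J:\mathbb C^K\to\mathbb C^\Omega$, such that
$$\min_{|\chi|=1}\|P(w)J-\chi JU(w)\|\le\delta\qquad\text{whenever }|w|\le T.$$
The norm is the operator norm. The least possible degree is denoted by $N_S(T,\delta)$.

**Theorem 1.** *Let $K\ge3$, let $T\ge1$ be an integer, and let $0<\delta\le1/5$. Put $\varepsilon=\delta/\sqrt T$ and*
$$N_*=\varepsilon^{-D}\min(T,1/\varepsilon)=(T/\delta^2)^K\min(1,\delta\sqrt T).$$

*(a) For every $S$ we have $N_S(T,\delta)\le CN_*\log^C(1/\varepsilon)$. The model can be chosen with $\chi=1$.*

*(b) For every universal $S$ we have $N_S(T,\delta)\ge N_*/(C\log^C(1/\varepsilon))$.*

The next definition assumes no linear correspondence between states.

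**Definition 2** (statistical model). A *statistical model* of degree $N$, horizon $T$ and tolerance $\eta$ consists of an action of $F$ on $N$ points and an assignment of nonzero vectors $v_\psi\in\mathbb C^N$ to the pure states $\psi$ of $\mathbb C^K$, such that
$$|\mathbf P(v_\phi,P(w)v_\psi)-\mathbf P(\phi,U(w)\psi)|\le\eta\qquad\text{for all }\phi,\psi\text{ and }|w|\le T.$$
It is *natural* if all the $v_\psi$ are orthogonal projections of vectors in $\mathbb N^N$ onto one invariant subspace.

**Theorem 2.** *For each $K\ge3$ there is $\eta_0>0$ with the following property. For universal $S$ and fixed $0<\eta\le\eta_0$, the least degree of a statistical model is $T^K(\log T)^{O(1)}$ as $T\to\infty$. The upper bound is attained by natural models over $\mathbb Q(i)$ in which all these Born probabilities are rational.*

## 3 Construction of the Permutations

Let $h$ be sufficiently small in terms of $K$, with $Th^2\le1$. Put
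$$\lambda=\log(1/h),\qquad \ell_0=\min(T,\lceil\lambda^2/h\rceil),\qquad B=\lceil\lambda^{4K}\ell_0\rceil .$$
We shall construct a model of degree at most $C\lambda^Ch^{-D}\min(T,1/h)$ and error at most $C\lambda^{3/2}h\sqrt T$. Taking $h=\varepsilon/(C'\log^2(1/\varepsilon))$ with $C'$ large then proves Theorem 1(a).

Replacing each gate by a nearest point of an $h^2$-net of $\mathsf U(K)$ adds an error of at most $Th^2\le h\sqrt T$. We may therefore assume $|S|\le h^{-C}$.

### 3.1 Cells on the sphere

Let $H_s(y,z)$ be the heat kernel of the unit sphere, with respect to normalized measure. It multiplies harmonics of degree $m$ by $e^{-sm(m+D-1)}$. For $0<s\le1$ it satisfies the standard bounds [9]
$$H_s(y,z)\le Cs^{-D/2}e^{-|y-z|^2/(Cs)},\qquad H_s(y,z)\ge s^{-D/2}/C\ \text{ if }|y-z|^2\le s.$$

Put $n=\lceil\lambda/h\rceil$ and $\zeta=h^{4K}$. For $h^2\le s\le1$, discarding the harmonics of degree above $n$ changes $H_s$ by less than $\zeta$. Hence
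$$k_s=(H_s^{\le n}+\zeta)/(1+\zeta)$$
is a symmetric, rotation-invariant probability kernel. It has degree at most $n$ in each variable, and $H_s/2\le k_s\le H_s+2\zeta$.

By the theorem of Bondarenko, Radchenko and Viazovska [10], for every $M\ge C_Dt^D$ there are $M$ points on the sphere whose average integrates all polynomials of degree at most $t$ exactly. Choose such points $q_1,\dots,q_M$ for $t=2n$, with
$$h^{-D}\le M\le C(\lambda/h)^D.$$
Let $\Omega$ consist of $M$ *cells* of $B$ points each, so that $N=MB$. Put $f(x)=q_i$ for $x$ in cell $i$.

Since $N^{-1}\sum_xf(x)f(x)^*=I/K$, the formula $(J\psi)(x)=\sqrt{K/N}\,\langle f(x),\psi\rangle$ defines an isometry. For any action of $F$ on $\Omega$,
$$\|P(w)J-JU(w)\|^2\le KE_w,\qquad E_w=\frac1N\sum_x|f(wx)-U(w)f(x)|^2. \tag{1}$$

For a gate or inverse gate $a$, put
$$Q_a(i,j)=k_{h^2}(U(a)q_i,q_j)/M.$$
By the choice of the points, $Q_a$ is doubly stochastic and $\sum_jQ_a(i,j)q_j=(1-O(h^2))U(a)q_i$. Also $Q_{a^{-1}}=Q_a^{\mathsf T}$.

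We now round these matrices. Call $(i,j)$ *near* if $|q_j-U(a)q_i|\le\lambda h$, and *far* otherwise. The identity $\sum_jk_{\lambda^2h^2}(y,q_j)=M$ and the lower heat kernel bound show that each row and column has at most $C\lambda^{2D}$ near entries. All far entries of $BQ_a$ together sum to at most $3\zeta N<1$.

Consider the matrices with row and column sums $B$ whose entries lie between the floors and ceilings of the entries of $BQ_a$. They form a polytope with integer vertices, and it contains $BQ_a$. Some vertex, which we write as $B\widetilde Q_a$, therefore has all far entries zero. Choose one for each $a\in S$, and put $\widetilde Q_{a^{-1}}=\widetilde Q_a^{\mathsf T}$.

The absolute row and column sums of $\widetilde Q_a-Q_a$ are at most $C\lambda^{2D}/B\le1/\ell_0$. Consequently
$$\Big|\sum_j\widetilde Q_a(i,j)\,(q_j-U(a)q_i)\Big|\le Ch^2+\lambda h/\ell_0. \tag{2}$$

**Lemma 1.** *A product of $r$ matrices $\widetilde Q_a$, where $1\le r\le\ell_0$, has entries at most $Cr^{-D/2}$.*

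*Proof.* The points $q_i$ integrate a product of two kernels exactly. So the entries of a product of $r$ unrounded matrices are values of the $r$-fold convolution of $k_{h^2}$, divided by $M$. Comparing multipliers bounds them by $H_{rh^2}(y,y)/M\le Cr^{-D/2}$.

Now expand each $\widetilde Q_a$ as $Q_a+(\widetilde Q_a-Q_a)$. A term with $j$ differences contains $r'$ consecutive unrounded factors, where $r'+1\ge(r+1)/(j+1)$. The entries of the whole product are therefore at most
$$C\sum_j\binom rj\ell_0^{-j}\Big(\frac{j+1}{r+1}\Big)^{D/2}\le Cr^{-D/2}.\qquad\square$$

### 3.2 Local permutations

For each $a\in S$, fix a permutation $b_a$ that sends exactly $B\widetilde Q_a(i,j)$ points of cell $i$ into cell $j$. Let all $\alpha_a,\beta_a$ be independent, uniformly random, cell-preserving permutations. Put
$$\sigma_a=\alpha_a\circ(b_a\beta_a),\qquad\sigma_{a^{-1}}=\sigma_a^{-1}.$$
We call $\alpha_a$, $b_a\beta_a$ and their inverses *elementary* permutations. The mean transition matrix of $\sigma_a$ has entries $\widetilde Q_a(i,j)/B$. For every outcome,
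$$|f(\sigma_ax)-U(a)f(x)|\le\lambda h. \tag{3}$$

**Lemma 2.** *Let $x_0,\dots,x_t$ be the trajectory of an independent uniform point under a reduced word in the $\sigma_a$, with $t\le\ell_0$. Let $\nu_t$ be the number of distinct points of this list in the cell of $x_t$. Each of the following is at most $1/\ell_0$:*

- *the probability that $x_0$ occurs more than once in the list;*
- *the probability that $x_t$ occurs more than once;*
- *the expectation of $\nu_t/B$.*

*Proof.* Write the word in elementary permutations. By Lemma 1 and $D\ge5$, Proposition A of the Appendix applies with $p=C/B$. It bounds the first probability by $C\lambda^2/B\le1/\ell_0$.

The point $x_t$ is also uniform and independent of the permutations. The second bound therefore follows by using the inverse word.

For the third, precede the inverse word by one more independent cell-preserving permutation. Given the trajectory, the new starting point is uniform in the cell of $x_t$. So the probability of returning to it is at least $\mathbb E\nu_t/B$, and Proposition A applies again. $\square$

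### 3.3 Rare jumps

If $T=\ell_0$, we let $a$ act by $\sigma_a$. If $T>\ell_0$, we add rare jumps, which cut a long trajectory into pieces covered by Lemma 2. In this case $hT\ge1$ and $N\ge h^{-D-1}$.

Let $s_j=2^jh$ for $0\le j\le j_*$, where $j_*$ is the last index with $s_j\le1$. Let $\pi_j$ be probabilities proportional to $2^{-j}$. The matrix
$$\kappa(x,y)=\frac1N\sum_j\pi_j\,k_{s_j}(f(x),f(y))$$
is symmetric and stochastic, and
$$\sum_y\kappa(x,y)f(y)=\mu f(x),\qquad0\le1-\mu\le C\lambda h. \tag{4}$$

Put $m=\lceil hN/2\rceil$ and $\theta=2m/N\in[h,2h]$. For each $a$, draw $m$ independent ordered pairs $(x,y)$ with probabilities $\kappa(x,y)/N$. Let $\gamma_a$ be the product of the corresponding transpositions, where a pair $(x,x)$ gives the identity. The gate $a$ acts by $\gamma_a\sigma_a$.

Fix a reduced word $w$ with $|w|\le T$, and a uniform starting point. We compare its true trajectory with the following *auxiliary process*. The elementary permutations are applied as before. At each occurrence of $\gamma_a^{\pm1}$, independently:

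- with probability $1-\theta$, nothing happens;
- with probability $\theta$, the point jumps according to $\kappa$, and all elementary permutations are replaced by independent copies.

The jumps cut the auxiliary trajectory into *pieces*. Given the jump times, each piece starts from a uniform point independent of the permutations used in that piece.

**Lemma 3.** *The true and auxiliary trajectories have total variation distance at most $CTh^2$.*

*Proof.* A *history* records the jump times and all positions, including those between the two elementary factors of a $\sigma_a$. Call it *good* if:

1. every piece has at most $\ell_0$ steps $\sigma_a$;
2. in each piece, the first and last points occur only once in its list $x_0,\dots,x_t$;
3. different pieces visit disjoint sets of points, intermediate positions included.

*Most auxiliary histories are good.* Condition 1 fails with probability at most $T(1-h)^{\ell_0-1}\le Th^2$. The mean number of pieces is at most $3hT$. By Lemma 2, condition 2 therefore contributes a further probability of at most $6hT/\ell_0\le Th^2$.

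For condition 3, consider two times separated by $v$ occurrences of the $\gamma_a^{\pm1}$. There are at most $CT$ such pairs for each $v$. Regard a jump as first choosing its index $j$ with probability $\pi_j$.

Suppose there is a jump between the two times, and the largest index is $j$. The two positions then agree with conditional probability at most $Cs_j^{-D/2}/N$. Indeed, this bounds the entries of that jump's matrix, and all other transitions are doubly stochastic once the elementary permutations are fixed. For $j<j_*$, the largest index equals $j$ with probability at most $e^{-v\theta\pi_{j+1}}$. Summing over $v$ and $j$, condition 3 fails with probability at most
$$\frac{CT}N\Big(\sum_{j<j_*}(2^jh)^{-D/2}\frac{2^j}h+T\Big)\le CTh^{D/2}\le CTh^2 .$$

*A good history is almost as likely in the true process.* Prescribing $i$ compatible values of an elementary permutation on one cell has probability $1/(B)_i$, where $(B)_i$ is the falling factorial. By condition 3, the prescriptions of different pieces are compatible. Since $(B)_{i+j}\le(B)_i(B)_j$, their true joint probability is at least their auxiliary probability.

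Suppose $\gamma_a^{\pm1}$ occurs $t_a$ times and produces $k_a$ jumps. The set $V_a$ of positions just before or after these occurrences has at most $t_a+k_a$ points. As $w$ is reduced, $\gamma_a^{\pm1}$ occurs at most once between consecutive $\sigma$-steps. Conditions 2 and 3 then show that the endpoints of each of these jumps are distinct, and are involved in no other occurrence of $\gamma_a^{\pm1}$.

So $\gamma_a$ behaves as prescribed if $k_a$ of its transpositions are the jump pairs and all the others avoid $V_a$. This has probability at least
$$(m)_{k_a}\Big(1-\frac{2(t_a+k_a)}N\Big)^m\prod_{\rm jumps}\frac{2\kappa(x,y)}N .$$
The corresponding auxiliary probability is $\theta^{k_a}(1-\theta)^{t_a-k_a}\prod\kappa(x,y)$. With $k=\sum_ak_a\le T$, the product of the ratios over $a$ is at least
$$\exp(-2\theta k-k^2/m-C\theta T^2/N)\ge1-2\theta k-CTh^2 .$$

A good history is determined by its positions, and $\mathbb E(2\theta k)\le2\theta^2T$. Summing over good histories proves the lemma. $\square$

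### 3.4 Mean error of one word

Condition the auxiliary process on jump times satisfying condition 1. When $T=\ell_0$, use the true process, regarded as a single piece.

Let $e$ be the current error: the value of $f$ at the current point, minus the exactly evolved initial value. By (3),
$$|e|\le R:=\min(2,\lambda hT).$$
This also holds when jumps are present, since then $R=2$. In both cases $R/\ell_0\le\lambda h$.

A step $\sigma_a$ from $x_t$ changes $e$ to $U(a)e+\xi$, where $|\xi|\le\lambda h$. The new cell is determined by the first elementary factor of $\sigma_a$.

Suppose $x_t$ has not occurred earlier in the list of its piece. Since the word is reduced, the value of that factor at $x_t$ is still unknown. Given the past, it is uniform on a set of $B$ points from which at most $\nu_t$ have been removed. The law of the new cell is thus within total variation distance $\nu_t/B$ of a row of $\widetilde Q_a$. By (2) and Lemma 2,
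$$\mathbb E\,\big|\mathbb E(\xi\mid\text{past})\big|\le C(h^2+\lambda h/\ell_0).$$
Hence this step increases $\mathbb E|e|^2$ by at most
$$\lambda^2h^2+CR(h^2+\lambda h/\ell_0)\le C\lambda^2h^2.$$

The error is a difference of unit vectors. By (4), a jump therefore increases $\mathbb E|e|^2$ by at most $2(1-\mu)\le C\lambda h$. The mean number of jumps is at most $2hT$. Summing, and using Lemma 3 and the bound on the failure of condition 1, we obtain for the true action
$$\mathbb EE_w\le C\lambda^2Th^2. \tag{5}$$

### 3.5 All words at once

We use the exposure martingale for random permutations [11]. Reveal the values of $\alpha_a,\beta_a$ and the transpositions of $\gamma_a$ one at a time. There are at most $3N$ exposures for each $a$.

The outcomes following two different answers can be coupled so that the action of $a$ differs at no more than four points. If $a^{\pm1}$ occurs $t_a$ times in $w$, this affects at most $4t_a$ trajectories. It changes $E_w$ by at most $4t_aR^2/N$. Since $\sum_at_a^2\le T^2$, Azuma's inequality gives
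$$\Pr\big(E_w>\mathbb EE_w+\lambda^3Th^2\big)\le\exp\Big(-\frac{\lambda^6h^4N}{96R^4}\Big).$$

We have $N\ge h^{-5}\min(T,1/h)$.

- If $T\ge1/h$, then $h^4N/R^4\ge h^{-2}/16\ge T/16$.
- If $T<1/h$, then $\lambda^4h^4N/R^4\ge N/T^4\ge T$.

In both cases the probability is at most $e^{-\lambda^2T/C}$. There are at most $e^{C\lambda T}$ words of length at most $T$. So for some outcome $E_w\le2\lambda^3Th^2$ for all of them. By (1), this proves Theorem 1(a).

## 4 Short Cycles and the Lower Bound

We may assume that $\varepsilon$ is small in terms of $S$ and that $N\le\varepsilon^{-2K}$, since otherwise there is nothing to prove. In this section $\Lambda$ denotes a quantity between $1$ and $C\log^C(1/\varepsilon)$, which may change from line to line.

Discarding gates, or multiplying them by phases, preserves a model. We may therefore assume that $S$ is finite and generates a dense subgroup of $G=\mathsf{SU}(K)$.

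### 4.1 An almost invariant function

The group $F$ acts unitarily on functions $f:\Omega\to\mathbb C^K$ by
$$(\rho(w)f)(wx)=U(w)f(x).$$
For $\sum_x|f(x)|^2=1$, put
$$\Delta_f(w)=\min_{|\chi|=1}\|\rho(w)f-\chi f\|.$$
This is subadditive in $w$. Let $f_0(x)$ be the column of $J^*/\sqrt K$ indexed by $x$. Definition 1 gives $\Delta_{f_0}(w)\le\delta\lceil|w|/T\rceil$.

**Lemma 4.** *Put $\omega(w)=|w|/T+|w|^2/T^2$. For every finitely supported probability measure $\nu$ on $F$ there is a unit vector $f$ with*
$$\sum_{w\ne1}\nu(w)\,\Delta_f(w)^2/\omega(w)\le80\delta^2 .$$

*Proof.* We may assume that $\nu$ is symmetric. On operators with the Hilbert–Schmidt inner product, define the positive semidefinite map
$$\mathcal LX=\sum_{w\ne1}\frac{\nu(w)}{\omega(w)}\big(X-\rho(w)X\rho(w)^*\big).$$
Let $\Pi$ be the projector onto $f_0$, and let $X=e^{-\mathcal L}\Pi$. Then $X$ is the mean of $\rho(W)\Pi\rho(W)^*$, where $W$ is the position at time one of the random walk with jump rates $\nu(w)/\omega(w)$.

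Let $\tau T$ be the total length of the jumps. Both the mean and the variance of $\tau$ are at most one. Hence
$$1-\langle\Pi,X\rangle\le\mathbb E\Delta_{f_0}(W)^2\le\delta^2\,\mathbb E(1+\tau)^2\le5\delta^2 .$$
The spectral theorem and the inequality $te^{-2t}\le1-e^{-t}$ now give $\langle X,\mathcal LX\rangle\le5\delta^2$.

The density matrix $X$ has an eigenvalue $t_1\ge4/5$, and its other eigenvalues are at most $1/5$. Let $f$ be a unit eigenvector for $t_1$. Put $X'=\rho(w)X\rho(w)^*$, $f'=\rho(w)f$ and $\Pi^\perp=1-ff^*$. Then
$$\Pi^\perp(X'-X)f'=(t_1-X)\Pi^\perp f',$$
so
$$\Delta_f(w)^2\le2\|\Pi^\perp f'\|^2\le8\|X'-X\|_{\rm HS}^2 .$$
Summing with weights $\nu(w)/\omega(w)$ gives at most $16\langle X,\mathcal LX\rangle$. $\square$

Equip $G$ with the operator norm metric and normalized Haar measure. Its dimension is $g=K^2-1$. The ball $\mathcal B_r$ about the identity has measure comparable to $r^g$ for $r\le1$.

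By the Solovay–Kitaev theorem [12], every element of $G$ is within $\xi$ of a word of length $O(\log^4(1/\xi))$. Every element of $G$ is also a commutator. We can therefore choose a measurable map $s:G\to F$ with finitely many values, each of them a commutator of words, such that
$$|s(V)|\le\Lambda,\qquad\|U(s(V))-V\|\le\varepsilon^{K+2}.$$

Let $c\in(0,1)$ be a small constant depending only on $K$, to be fixed below. A *scale* is a power $r$ of $c$ with $\varepsilon^{K+1}\le r\le c/8$. For each scale, choose $V\in G$ and $Z\in\mathcal B_r$ independently and uniformly, and put
$$u=s(V)^{-1}s(VZ),\qquad m_r=\min(T,\lfloor c/(8r)\rfloor).$$
Then $\omega(u^{m_r})\le\Lambda m_r/T$.

Apply Lemma 4 to the equal mixture of the laws of the words $u^{m_r}$ and the uniform law on $S$. We obtain a single $f$ such that
$$\Delta_f(a)\le\Lambda\varepsilon\quad(a\in S),\qquad\mathbb E\,\Delta_f(u^{m_r})^2\le\Lambda\varepsilon^2m_r\quad\text{at every scale}. \tag{6}$$
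The phases of the generators cancel in a commutator. Hence, for some fixed $\Lambda_1$ of the same type as $\Lambda$,
$$\|\rho(s(V))f-f\|\le\Lambda_1\varepsilon\qquad\text{for all }V\in G. \tag{7}$$

### 4.2 Abundance of short cycles

Give the point $x$ the weight $|f(x)|^2$, and put $e_x=f(x)/|f(x)|$ when the weight is positive. Define
$$\varphi_x(Z)=\Pr_V\big(s(V)x=s(VZ)x\big),\qquad p(r)=\sum_x\frac{|f(x)|^2}{|\mathcal B_r|}\int_{\mathcal B_r}\varphi_x(Z)\,dZ .$$
Thus $p(r)$ is the mean weight of the fixed points of $u$. Let $r_0$ be the least scale with $r_0\ge4\Lambda_1\varepsilon$.

**Lemma 5.** $p(r_0)\ge1/(CNr_0^D)$.

*Proof.* By (7) and Markov's inequality, the pairs $(x,V)$ with
$$|f(s(V)x)-U(s(V))f(x)|>\tfrac12r_0|f(x)|$$
have total weight at most $1/4$. So for points $x$ of total weight at least $1/2$, the remaining $V$ have measure at least $1/2$.

Fix such an $x$, and sort the remaining $V$ by $y=s(V)x$. Within a class, $Ve_x$ is within $r_0$ of the fixed vector $f(y)/|f(x)|$. The class therefore lies within $Cr_0$ of a coset of the stabilizer of $e_x$, which has dimension $g-D$. It can be cut into $Cr_0^{D-g}$ parts of diameter at most $r_0$.

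There are at most $CNr_0^{D-g}$ parts altogether. By the Cauchy–Schwarz inequality, two independent elements of $G$ lie in the same part with probability at least $r_0^{g-D}/(CN)$. This is a lower bound for $\int_{\mathcal B_{r_0}}\varphi_x$. $\square$

A fixed point produces an error if the true evolution moves its state. Let $\Pi_x^\perp=1-e_xe_x^*$. Let $p'(r)$ be the part of $p(r)$ coming from pairs with $|\Pi_x^\perp Ze_x|\le cr$, for which the state hardly moves.

**Lemma 6.** *We have $p'(r)\le C_0c^{2K-2}p(cr)$, where $C_0$ depends only on $K$.*

*Proof.* Put $t=cr$. Partition $G$ into sets $G_i$ of diameter at most $t$, such that any set of diameter at most $3t$ meets at most $C$ of them. Voronoi cells of a maximal $t/2$-separated set will do.

Fix $x$ and $Z_0\in G$. Let $a_{iy}$ be the measure of $\{V\in G_i:s(V)x=y\}$. Write $i\sim j$ if $G_iZ_0\mathcal B_t$ meets $G_j$. Each index has at most $C$ partners on either side. Therefore
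$$\int_{Z_0\mathcal B_t}\varphi_x\le\sum_y\sum_{i\sim j}a_{iy}a_{jy}\le C\sum_{y,i}a_{iy}^2\le C\int_{\mathcal B_t}\varphi_x .$$

The set $\{Z\in\mathcal B_r:|\Pi_x^\perp Ze_x|\le t\}$ lies within $Ct$ of the stabilizer of the line $\mathbb Ce_x$. This subgroup has dimension $g-(2K-2)$. So the set is covered by $Cc^{2K-2-g}$ balls of radius $t$. Apply the last inequality to each ball, and use $|\mathcal B_t|/|\mathcal B_r|\le Cc^g$. $\square$

### 4.3 Accumulation of the error

Since $K\ge3$, we can fix $c$ so that $C_0c^{2K-2}\le c^2/2$. Choose $r\in\{r_0,cr_0,c^2r_0,\dots\}$ to maximize $r^2p(r)$. The maximum exists because $p\le1$. By Lemma 5,
$$r^2\ge r^2p(r)\ge r_0^{2-D}/(CN). \tag{8}$$
As $N\le\varepsilon^{-2K}$, this shows that $r$ is a scale. Maximality gives $p(cr)\le c^{-2}p(r)$. Hence $p'(r)\le p(r)/2$ by Lemma 6.

The triples $(x,V,Z)$ with $ux=x$ and $|\Pi_x^\perp Ze_x|>cr$ thus have weight at least $p(r)/2$. For such a triple put $Y=U(u)-I$. Then $\|Y\|\le2r$ and $|\Pi_x^\perp Ye_x|\ge cr/2$.

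Unitarity gives $\|U(u)^m-I-mY\|\le m^2\|Y\|^2/2$. For $m=m_r$ it follows that
$$|\Pi_x^\perp U(u)^me_x|\ge mcr/2-2m^2r^2\ge mcr/4 .$$
But $u^m$ fixes $x$, and no choice of phase removes this component of the error. Therefore
$$\mathbb E\,\Delta_f(u^{m_r})^2\ge\tfrac12p(r)\,(m_rcr/4)^2 .$$
Comparing with (6), we obtain
$$r^2p(r)\,m_r\le\Lambda\varepsilon^2. \tag{9}$$

Finally, $r_0\le\Lambda\varepsilon$ and $m_r\ge m_{r_0}\ge\min(T,1/\varepsilon)/\Lambda$. So (8) and (9) give
$$N\ge\varepsilon^{-D}\min(T,1/\varepsilon)/\Lambda .$$
This proves Theorem 1(b).

**The case of one qubit.** For $K=2$ and fixed $\delta$, choose $c$ with $C_0c^2\le c/2$, and maximize $rp(r)$ instead. Again $p'(r)\le p(r)/2$, and
$$r\ge rp(r)\ge r_0^{-2}/(CN)\ge\varepsilon^2/\Lambda .$$
So $r$ is a scale and $m_r\ge1/(\Lambda r)$. Then (9) gives $N\ge T^2/\Lambda$. Embedding $\mathsf U(2)$ in $\mathsf U(3)$ gives only the upper bound $\Lambda T^3$.

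## 5 Born Probabilities and Natural Amplitudes

We now prove Theorem 2.

### 5.1 Natural models

Take the model of Theorem 1(a) with $\delta=\eta/4$. The vectors $J\psi$ reproduce all Born probabilities within $2\delta$. Replace them by sufficiently close vectors over $\mathbb Q(i)$, and clear denominators. We obtain a statistical model of tolerance $\eta$ whose states have coordinates in $\mathbb Z[i]$. Its probabilities are rational.

Let $F$ act on $\Omega\times\mathbb Z_4$ through the first factor. The functions $(x,j)\mapsto i^jv(x)$ form an invariant subspace equivalent to $\mathbb C^\Omega$. The projection of a natural vector $n$ onto this subspace corresponds to
$$v(x)=\tfrac14\sum_ji^{-j}n(x,j).$$
Every vector over $\mathbb Z[i]$ arises in this way. This gives a natural model of degree $4N$.

### 5.2 From probabilities to an isometry

We claim that, for sufficiently small $\eta_0=\eta_0(K)$, the action in any statistical model of tolerance $\eta_0$ admits an isometry making it a $(T,1/5)$-model. The lower bound then follows from Theorem 1(b).

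Suppose there are counterexamples with tolerances $\eta_n\to0$. Normalize their states $v_\psi^n$, and pass to the Hilbert space ultraproduct along a nonprincipal ultrafilter. The vectors $v_\psi=(v^n_\psi)$ preserve transition probabilities exactly. By Parseval's identity, they lie in the $K$-dimensional span of the images of an orthonormal basis.

Wigner's theorem, in its non-bijective form [13], gives a linear or antilinear isometry $J$ with $J\psi$ proportional to $v_\psi$. Permutation matrices are real, so we may conjugate all the $v_\psi^n$ if necessary and assume that $J$ is linear. By Gram–Schmidt orthogonalization, $J$ is represented by isometries $J_n$.

Choose words $w_n$, within the respective horizons, for which $J_n$ has error greater than $1/5$. Let $P$ be the ultraproduct of the matrices $P(w_n)$, and let $U$ be the limit of $U(w_n)$. Taking $\phi=U\psi$ in Definition 2 shows that $PJ\psi$ is proportional to $JU\psi$ for every $\psi$. By linearity, $PJ=\chi JU$ for a single phase $\chi$. This contradicts the choice of the words $w_n$. $\square$

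## Conclusions

For fixed $K\ge3$ and fixed small error, the following statements hold up to logarithmic factors.

1. Permutations of $N$ objects can reproduce arbitrary $K$-dimensional quantum dynamics for $N^{1/K}$ steps. For a universal gate set they cannot do so for longer.
2. The cost $T^K$ is a product of two factors. The factor $T^{K-1/2}$ resolves the sphere of states at the scale $T^{-1/2}$. The factor $T^{1/2}$ makes short cycles sufficiently rare.
3. Requiring natural amplitudes and rational probabilities, as in [1], does not increase the cost.

Three questions remain open. For one qubit we have located the exponent only between $2$ and $3$. We have not determined the logarithmic factors or their dependence on $K$. Finally, the lower bound uses the requirement that inverse gates act by inverse permutations, as they do when the unitary group is replaced by a finite group. It does not cover models tested only on words without inverses.

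## A Returns of a Trajectory under Random Local Permutations

We reveal random permutations along a trajectory, following Broder and Shamir [14]. As Eberhard pointed out [15], a return to the starting point is delicate to estimate, because it may occur through values that are already known. The lemma below controls this possibility. In this appendix, words are written in the order in which their letters are applied.

### A.1 Reduced words

**Lemma A.** *Let $w_1\cdots w_\ell$ be a reduced word and let $r\ge1$. There are at most $12r(1+\log_2\ell)^2$ integers $s\ge1$ for which $w_s\ne w_{s+r}$ and the word has a prefix $vu^mv^{-1}$ with $|v|=s$, $|u|=r$ and $m\ge1$.*

*Proof.* Choose one $m$ for each $s$. Fix powers of two $A$ and $H$, and consider the class with $A\le s<2A$ and $H\le mr<2H$. It suffices to show that the class has at most $12r$ members.

If $s<s'$ belong to it, then $w_{s'}\ne w_{s'+r}$ forces $s'>s+(m-1)r$. Thus $s'-s\ge m\ge H/r$.

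Associate with $s$ the centre $c=s+(mr+1)/2$. Then
$$w_{2c-i}=w_i^{-1}\qquad\text{whenever }H\le|i-c|\le A. \tag{10}$$

Suppose one half of $[A,2A)$ contains three members at mutual distances at least $3H$. Then $A>12H$, and the distances between their centres $c_1,c_2,c_3$ lie in $[2H,A/2+H]$.

Take $i=\lfloor c_1-c_2+c_3\rfloor$, and reflect it successively about $c_3$, $c_2$ and $c_1$. At each reflection, the distance to the centre is within $1/2$ of a distance between two centres, so (10) applies. The final position $i'$ is $i$ or $i+1$, and $w_{i'}=w_i^{-1}$. This is impossible in a reduced word.

The members in each half are therefore covered by two half-open intervals of length $3H$. Each interval contains at most $3r$ members. $\square$

### A.2 The probability of return

Let a finite set be divided into cells of equal size. Consider independent random permutations of the form $b\beta$, where $b$ is fixed and $\beta$ is a uniform cell-preserving permutation. These and their inverses are the *letters*. The mean transition matrix of a letter is doubly stochastic, and that of its inverse is the transpose.

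**Proposition A.** *There are absolute constants $c_1,C_1>0$ with the following property. Let $w$ be a reduced word of length $\ell$. Suppose that, for every $r\ge1$, the product of the mean matrices of any $r$ consecutive letters has entries at most $pr^{-5/2}$. If $p\ell\le c_1$, then the trajectory of any given point returns to that point with probability at most $C_1p\log^2(2\ell)$.*

*Proof.* **Exploration.** A step is *forced* if its value is already known. At any other step, draw independent *proposals* from the appropriate row of the mean matrix. Accept the first proposal that is not already a known value of the letter. This generates the correct distribution.

A proposal is a *collision* if it is a point already visited. Every rejected proposal is a collision. After a proposal that is not a collision, the next step is not forced, since the word is reduced.

Divide the proposals into *stretches*, each ending at its first collision or at the end of the word. A stretch starts at a visited point, its *base*, and passes through new points. Call it *bad* in either of the following cases:

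- **(I)** it collides with one of its own new points, and the forced steps that follow reach its base;
- **(II)** it collides with a point visited before it began, possibly its base.

If no stretch is bad, the trajectory never returns to its starting point.

A stretch colliding with one of its own new points consists of a tail of length $s\ge1$ and a cycle of length $r\ge1$. Call $(s,r)$ its *shape*. Given the past, this shape has probability at most $pr^{-5/2}$. The sum of these bounds over all shapes is at most $2p\ell$.

The word and the shapes determine which proposals are rejected and which steps are forced. Suppose that the first bad stretch has number $k$, and fix the shapes $(s_i,r_i)$ for $i<k$. They determine the graph $\Gamma$ of all earlier proposals, rejected ones included. They also determine the starting time and the base vertex $y$ of stretch $k$. In $\Gamma$, each stretch after the first is attached by its base to a new vertex of the preceding one.

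**Case (I).** The colliding proposal is accepted, so the tail and the cycle end in different letters. The forced motion cannot reverse direction. It goes round the cycle some number of times and then down the tail. Hence the remaining word has a prefix of the kind counted in Lemma A.

Given the past, case (I) thus has probability at most
$$\sum_r12r(1+\log_2\ell)^2\,pr^{-5/2}\le Cp\log^2(2\ell).$$
Summing over the earlier shapes multiplies this by at most $(2p\ell)^{k-1}$.

**Case (II).** Suppose stretch $k$ has length $n$ and hits a vertex $z$ of $\Gamma$ at distance $d$ from $y$. Add this path to $\Gamma$. The probability of the resulting configuration is at most its *weight*, defined as follows. Map its vertices to points, keeping the initial point fixed. Multiply the entries of the mean matrices along all edges, and sum over all such maps.

On the cycle of stretch $i<k$, mark the vertex where the tail enters. Also mark the next base and $z$, if they lie on this cycle. The marks cut the cycle into at most three arcs. Delete a longest arc. Its interior vertices have degree two, and its label is a subword of $w$. Summing over these vertices costs a factor at most $p(r_i/3)^{-5/2}$.

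These deletions turn $\Gamma$ into a tree, and stretch $k$ closes a single cycle of length at least $n+d$. By double stochasticity, leaves other than the initial vertex can be summed out successively. What remains is the cycle and a path joining it to the initial vertex.

The path supplies a probability distribution for the point of attachment. The cycle supplies a diagonal entry of a product of doubly stochastic matrices. Such an entry is at most the largest entry of any product of consecutive factors.

The tree path from $z$ to $y$ uses at most two subwords of $w$, read forwards or backwards, in each earlier stretch. After cutting at the point of attachment, the whole cycle consists of at most $2k$ such subwords. One of them has length at least $(n+d)/(2k)$. The weight is therefore at most
$$p\Big(\frac{2k}{n+d}\Big)^{5/2}\prod_{i<k}p\,(r_i/3)^{-5/2}.$$

Each earlier stretch has at most three vertices at a given distance from $y$. So there are at most $3k$ choices of $z$ for each $d$. Moreover, $\sum_{n\ge1,d\ge0}(n+d)^{-5/2}$ converges. Summing over $n$, $z$ and the earlier shapes gives at most $Ck^{7/2}p\,(Cp\ell)^{k-1}$.

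**Summation.** The probability of return is at most
$$Cp\sum_{k\ge1}(Cp\ell)^{k-1}\big(\log^2(2\ell)+k^{7/2}\big).$$
This is at most $C_1p\log^2(2\ell)$ when $p\ell$ is sufficiently small. $\square$
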